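\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cB}{\overline{\mathcal B}}
\newcommand{\bB}{\mathbf B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erad}{e_{\mathrm{rad}}}
\newcommand{\etan}{e_{\mathrm{tan}}}

\title[Harmonic maps from polyhedra]{A short proof of regularity for harmonic maps from polyhedra to CAT(1) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the H\"older and Lipschitz estimates of Breiner, Fraser, Huang, Mese, Sargent and Zhang for energy minimizing maps from a polyhedral complex with a Lipschitz metric into a CAT(1) space. Both estimates follow from one differential inequality for a weighted energy. The exponent at a singular point comes from an elementary bound for the first eigenvalue of a spherical suspension with values in an NPC space. The argument uses no order function and no tangent maps, and it allows the image to lie in any ball of radius less than $\pi/2$.
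\end{abstract}

\maketitle

\section{Introduction}

The energy of a map can be defined as soon as one can measure distances in the target and integrate over the domain. Accordingly, harmonic map theory now allows singular spaces on both sides. Gromov--Schoen \cite{GS} and Korevaar--Schoen \cite{KS} showed that minimizers from a Riemannian manifold into a space of non-positive curvature (NPC) are locally Lipschitz, and Serbinowski \cite{Se} extended this to small balls in CAT(1) spaces. On a polyhedral domain, even a harmonic function may fail to be Lipschitz along the codimension two skeleton. H\"older continuity on such domains was studied by Chen \cite{Ch} and Eells--Fuglede \cite{EF} for NPC targets, and by Fuglede \cite{F1,F2} for CAT(1) targets. Daskalopoulos and Mese \cite{DM} treated Lipschitz domain metrics and related the H\"older exponent to eigenvalues of links. Their results were carried over to CAT(1) targets by Breiner, Fraser, Huang, Mese, Sargent and Zhang \cite{B+}.

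This paper gives a direct proof of the two main theorems of \cite{B+}. In the statements, $X$ is an admissible $n$-dimensional complex with a Lipschitz Riemannian metric $g$, and $B(r)$ is a relatively compact ball about $x_0\in X$. Radii and the distance $|x-y|$ refer to the Euclidean structure of the cells. The closed ball of radius $\tau$ about $P$ in the target is written $\cB_\tau(P)$.

\begin{theorem}[H\"older Regularity]\label{Holder}
Let $(Y,d)$ be a CAT(1) space, $0<\tau<\frac\pi2$ and $\varrho\in(0,1)$. If $f:(B(r),g)\to\cB_\tau(P)\subset Y$ is energy minimizing, with total energy $E^f$, then
\[
d(f(x),f(y))\le C\,(E^f)^{1/2}\,|x-y|^\gamma\qquad\text{for all }x,y\in B(\varrho r).
\]
The exponent $\gamma>0$ depends only on $(B(r),g)$ and a positive lower bound for $\cos\tau$. The constant $C$ depends only on these data and $\varrho$.
\end{theorem}

In the range $\tau<\frac\pi4$ of \cite{B+}, the constants are therefore independent of $\tau$.

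For $x\in X^{(k)}-X^{(k-1)}$ with $k\le n-2$, let $N_x$ be the link of the $k$-skeleton at $x$, and put
\[
\lambda_1^N(x)=\inf_{Q\in Y}\lambda_1(N_x,T_QY),
\]
where $\lambda_1(N_x,T_QY)$ is the first eigenvalue with values in the tangent cone at $Q$; see \eqref{eigen}. Let $\alpha(x)$ be the largest $\alpha\in(0,1]$ such that
\[
\alpha(\alpha+n-k-2)\le\lambda_1^N(x).
\]
For $x\notin X^{(n-2)}$ set $\alpha(x)=1$.

\begin{theorem}[Lipschitz Regularity]\label{Lip}
Let $f$ and $\varrho$ be as in Theorem \ref{Holder}.
\begin{enumerate}
\item If $x_0$ has distance $\bar d>0$ from $X^{(n-2)}$, then $f$ is Lipschitz on $B(\varrho r')$, where $r'=\min\{r,\bar d\}$.
\item For any $x_0$, we have $d(f(x),f(x_0))\le C|x-x_0|^{\alpha(x_0)}$ on $B(\varrho r)$.
\item If $r'\le r$ and $\alpha(x)\ge\alpha>0$ for all $x\in B(r')$, then $f$ is H\"older continuous with exponent $\alpha$ on $B(\varrho r')$. In particular, $f$ is Lipschitz there if $\lambda_1^N(x)\ge n-k-1$ for all $k\le n-2$ and all $x\in B(r')\cap(X^{(k)}-X^{(k-1)})$.
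\end{enumerate}
The constants depend only on $E^f$, $(B(r),g)$, $\varrho$, $r'$ and a positive lower bound for $\cos\tau$.
\end{theorem}

\begin{remark}\label{reading}
If $\lambda_1^N\ge\beta$ $(>\beta)$ at a point, then the exponent $\alpha$ there either equals $1$ or satisfies $\alpha(\alpha+n-k-2)\ge\beta$ $(>\beta)$. This is the bound of \cite[Theorem 1.2(2)]{B+}. The statement in the introduction of \cite{B+} mentions only the link at the center, whereas Section 8.2 of that paper also takes an infimum over base points. We have separated the two situations. The hypothesis at the center gives (2), and the hypothesis at all nearby singular points gives (3). Remark \ref{example} shows that the conclusion of (3) can fail under the first hypothesis alone.
\end{remark}

The proof in \cite{B+} follows \cite{DM}. It establishes the existence of the order function by means of domain variations and a modified energy, constructs tangent maps, proves that they are minimizing and homogeneous, and then appeals to the NPC theory. The more recent estimates for CAT(1) targets in \cite{ZZZ,GGZZ,Ge} rest on a lower Ricci bound for the domain, which is not available here.

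We work instead with the weighted energy
\[
J(\sigma)=\int_{\{\rho<\sigma\}}\rho^{2-n}|\nabla f|^2,
\]
where $\rho$ is the distance from a point $x$. Suppose that the link of $x$ has first eigenvalue at least $\alpha(\alpha+n-2)$, and that $f$ maps $\{\rho<\sigma\}$ into a ball of radius $t$. One integration by parts gives
\[
2\alpha J(\sigma)\le(1+Ct^2+C\sigma)\,\sigma J'(\sigma).
\]
With $t=\tau$ this proves Theorem \ref{Holder}. We may then take $t=O(\sigma^\gamma)$, and the same inequality gives the exponent $\alpha$ with no loss. It remains to bound the eigenvalue of the link, which is an iterated suspension of $N_x$. Proposition \ref{susp} does this by reducing to two inequalities for real functions on an interval.

Several of the ideas are borrowed. The weight, and the way the eigenvalue enters, come from Alt--Caffarelli--Friedman \cite{ACF}. Lemma \ref{variation} is due to Serbinowski and Fuglede \cite{Se,F2}, and the quotient in Lemma \ref{subsol} is that of J\"ager--Kaul \cite{JK}. Passing to the tangent cone at a center of mass is a device from \cite{W,IN}. The use of a first H\"older estimate to control the curvature error is taken from \cite{B+}, and Lemma \ref{morrey} plays the part of \cite[Proposition 4.3]{DM}. For the circle, the eigenvalue bound also follows from Gromov's Wirtinger inequalities \cite{Gr}; we know of no earlier source for Proposition \ref{susp} in general. We prove all the lemmas, quoting only basic comparison geometry, the Sobolev calculus of \cite{KS}, and Morrey's lemma for real functions.

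Sections \ref{spaces} and \ref{sobolev} collect the background and two Poincar\'e inequalities. The differential inequality is derived in Section \ref{mono}. We prove Theorem \ref{Holder} in Section \ref{holdersec} and Theorem \ref{Lip} in Section \ref{higher}.

\section{Domain and target spaces}\label{spaces}

\subsection{Admissible complexes and their links}
The complex $X$ is a locally finite union of convex Euclidean $n$-cells, glued by isometries of faces. It is \emph{admissible} if any two $n$-cells containing a point $x$ can be joined by a chain of $n$-cells in which consecutive members share an $(n-1)$-cell containing $x$. A \emph{Lipschitz Riemannian metric} $g$ consists of a positive definite metric with Lipschitz coefficients on each closed $n$-cell, such that the induced metrics on common faces agree. The ball $B_x(\sigma)$ is taken in the piecewise Euclidean length metric $|x-y|$. Only finitely many cells meet $B(r)$, and on each of them this metric is comparable to the Euclidean distance.

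We assume $n\ge2$, since for $n=1$ a minimizer is a constant speed geodesic on each edge. Unless we say otherwise, $C$ and $c$ are positive constants that depend only on $(B(r),g)$ and a lower bound for $\cos\tau$.

Let $x$ lie in the relative interior of a $k$-cell $F$. Put $\delta(x)=\min\{1,\dist(x,\partial F)\}$, with $\delta(x)=1$ if $k=0$. Let $W\supset F$ be an $n$-cell and $G$ a face of $W$ not containing $F$. Choose an affine function $\ell\ge0$ on $W$ that vanishes exactly on $G$. On $F$, either $\ell$ is a positive constant, or it is nonconstant and $\ell(x)\ge|\nabla(\ell|_F)|\dist(x,\partial F)$. In both cases $\dist(x,G)\ge c\,\delta(x)$. Thus, with
\[
R(x)=c\,\delta(x)\le1,
\]
the ball $B_x(R(x))$ is a ball about the vertex in the tangent cone of $X$ at $x$.

Give each cell of this cone the constant metric $g(x)$. The result is the metric cone over a spherical $(n-1)$-complex $\Sigma_x$, the \emph{link of $x$}. We use polar coordinates $(\rho,\theta)$, $\theta\in\Sigma_x$, and write $\bB_x(\sigma)=\{\rho<\sigma\}$. For a constant $L\ge1$ and $L\sigma\le R(x)$,
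\begin{equation}\label{freeze}
B_x(\sigma/L)\subset\bB_x(\sigma)\subset B_x(L\sigma),\qquad |g-g(x)|\le C\rho\ \text{ on }\bB_x(\sigma).
\end{equation}

The \emph{suspension} $SN$ of a spherical $m$-complex $N$ is $[-\frac\pi2,\frac\pi2]\times N$ with the metric $ds^2+\cos^2\!s\,g_N$, each end being collapsed to a point. Its cone is the product of $\R$ with the cone over $N$. For $k\le n-1$, the tangent cone at $x$ is the product of $\R^k$ with the cone over the $(n-k-1)$-complex $N_x$ of unit vectors normal to $F$. Hence
\begin{equation}\label{join}
\Sigma_x=S^kN_x\qquad(k\text{-fold suspension}).
\end{equation}
If $k=n-1$, then $N_x$ is a finite set. If $k=n$, then $\Sigma_x$ is the $(n-1)$-fold suspension of two points.

\subsection{CAT(1) spaces}
A complete geodesic space is CAT(1) if, in every triangle of perimeter less than $2\pi$, distances between points of the sides are at most the corresponding distances in the comparison triangle in $\Sp^2$. NPC spaces are defined in the same way with $\R^2$. We use the following standard facts; see \cite[I.5, II.1--II.3]{BH} and \cite{St}.

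\begin{enumerate}
\item[(a)] In a CAT(1) space $Y$, balls of radius less than $\frac\pi2$ are convex. In CAT(1) and NPC spaces, angles satisfy the triangle inequality and do not exceed comparison angles.
\item[(b)] The tangent cone $T_QY$, the cone over the completed space of directions, is NPC. If $0<d(Q,Q')<\pi$, the derivative of $d(\cdot,Q')$ along a unit speed geodesic leaving $Q$ in the direction $\xi$ is $-\cos\angle_Q(\xi,Q')$.
\item[(c)] The cone $\mathcal CY$, in which the squared distance from $[Q,s]$ to $[Q',s']$ is $s^2+s'^2-2ss'\cos\min\{d(Q,Q'),\pi\}$, is NPC. The cone over a closed convex set of diameter less than $\pi$ is closed and convex. The map $Q\mapsto[Q,1]$ preserves lengths of curves.
\item[(d)] Let $T$ be NPC and $A\subset T$ closed and convex. Each $V\notin A$ has a nearest point $Q\in A$, and $\angle_Q(V,Q')\ge\frac\pi2$ for $Q'\in A-\{Q\}$. For a probability space $N$, the space $L^2(N,T)$ is NPC. For $u\in L^2(N,T)$, the function $\int d^2(u,\cdot)$ has a unique minimizer, the \emph{center of mass}, and it lies in $A$ if $u$ takes values in $A$.
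\end{enumerate}

From now on $K=\cB_\tau(P)$. It is convex and has diameter at most $2\tau<\pi$.

\section{Sobolev maps and Poincar\'e inequalities}\label{sobolev}

A map on a complex is in $W^{1,2}$ if it has finite Korevaar--Schoen energy on each top-dimensional cell and its traces agree on cells of codimension one. For such a map $u$ into an NPC space there is an integrable field of nonnegative quadratic forms $V\mapsto|u_*V|^2$ with two properties \cite[Sections 1.7--1.9 and Theorem 2.3.2]{KS}. First, along almost every integral curve of a smooth vector field $V$, the map $u$ is absolutely continuous with speed $|u_*V|$. Second, the energy density $|\nabla u|^2_g$ is the $g$-trace of the form. By (c), the same holds for maps into $K$.

Composition with a Lipschitz map preserves $W^{1,2}$ and multiplies $|u_*V|$ by at most the Lipschitz constant. By Fubini's theorem, the restriction of $u$ to almost every coordinate slice is in $W^{1,2}$.

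\begin{definition}
A map $f\in W^{1,2}(B(r),K)$ is \emph{energy minimizing} if it minimizes $E^f=\int_{B(r)}|\nabla f|_g^2\,d\mu_g$ among the maps $f'\in W^{1,2}(B(r),K)$ with $d(f,f')\in W_0^{1,2}(B(r))$.
\end{definition}

For a compact spherical complex $N$ and an NPC space $T$, let $\lambda_1(N,T)$ be the largest $\lambda$ such that
\begin{equation}\label{eigen}
\lambda\,\inf_{Q\in T}\int_Nd^2(u,Q)\le\int_N|\nabla u|^2\qquad\text{for all }u\in W^{1,2}(N,T).
\end{equation}

\begin{lemma}\label{crude}
There is $\lambda_0>0$, depending only on $(B(r),g)$, such that $\lambda_1(\Sigma_x,T)\ge\lambda_0$ for all $x\in B(r)$ and all NPC spaces $T$. The same holds for $N_x$ when $x\in X^{(n-2)}$.
\end{lemma}

\begin{proof}
These links are uniformly bi-Lipschitz to finitely many complexes, so it suffices to consider one of them. Triangulate it. Two top-dimensional simplices $\Delta,\Delta'$ glued along a common facet form a space bi-Lipschitz to a Euclidean ball. Integration along segments in this ball gives
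\[
\int_\Delta\int_{\Delta'}d^2(u(\theta),u(\theta'))\,d\theta'\,d\theta\le C\int|\nabla u|^2 .
\]
By admissibility and the triangle inequality, this bound extends to all pairs $\Delta,\Delta'$. Sum over the pairs and take $Q=u(\theta')$ for a suitable $\theta'$.
\end{proof}

The next lemma transfers \eqref{eigen} from the tangent cones to $Y$.

\begin{lemma}\label{center}
Let $P'\in K$, $0<t\le\tau$ and $A=K\cap\cB_t(P')$. For every $\varphi\in W^{1,2}(\Sigma_x,A)$ there is $Q\in A$ such that
\[
\lambda_1(\Sigma_x,T_QY)\int_{\Sigma_x}d^2(\varphi,Q)\le(1+Ct^2)\int_{\Sigma_x}|\nabla\varphi|^2.
\]
\end{lemma}

\begin{proof}
Let $[Q,s]$ be the center of mass of $[\varphi,1]$ in $\mathcal CY$. Since $\int\cos d(\varphi,P')>0$, the formula for the cone distance shows that $s>0$ and that $Q$ maximizes $\int\cos\min\{d(\varphi,\cdot),\pi\}$ on $Y$. By (c) and (d), $Q\in A$. In particular $D=d(\varphi,Q)\le2t<\pi$.

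Define $\Pi:A\to T_QY$ by sending $Q'$ to the vector of length $\sin d(Q,Q')$ that points from $Q$ to $Q'$. On $\Sp^2$ this is the orthogonal projection onto the tangent plane, which does not increase distances. By angle comparison, $\Pi$ does not increase distances between nearby points of $A$. Hence $u=\Pi\circ\varphi$ satisfies $|\nabla u|\le|\nabla\varphi|$.

Write $\langle v,v'\rangle=|v||v'|\cos\angle(v,v')$ on $T_QY$. By (b) and the maximality of $Q$, we have $\int\langle u,\xi\rangle\le0$ for every direction $\xi$ at $Q$. Therefore $\int d^2(u,v)\ge\int|u|^2$ for every $v\in T_QY$, and \eqref{eigen} gives
\[
\lambda_1(\Sigma_x,T_QY)\int\sin^2D\le\int|\nabla\varphi|^2.
\]
Finally, $D^2\le(2t/\sin2t)^2\sin^2D\le(1+Ct^2)\sin^2D$.
\end{proof}

\section{A monotonicity formula}\label{mono}

In the rest of the paper $f:B(r)\to K$ is energy minimizing. We write $\Delta w\ge H$ on an open set $U\subset B(r)$ if
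\[
-\int\langle\nabla\eta,\nabla w\rangle_g\,d\mu_g\ge\int\eta H\,d\mu_g
\]
for all bounded nonnegative $\eta\in W_0^{1,2}(U)$. In the first two lemmas all norms and gradients refer to $g$. Minimality is used only in the first.

\begin{lemma}\label{variation}
If $Q\in K$ and $D=d(f,Q)$, then $\Delta(-\cos D)\ge\cos D\,|\nabla f|^2$ on $B(r)$.
\end{lemma}

\begin{proof}
For $Q'\in K$ and $0\le a\le1$, let $\Psi(Q',a)\in K$ be obtained by moving $Q'$ a distance $a\sin d(Q,Q')$ along the geodesic to $Q$. The corresponding map of $\Sp^2$ is smooth away from the antipode of $Q$, so $\Psi$ is Lipschitz by triangle comparison. Given a test function $\eta$, the map $f_\epsilon=\Psi(f,\epsilon\eta)$ is thus a competitor for small $\epsilon>0$. Its distance from $Q$ is $D_\epsilon=D-\epsilon\eta\sin D$.

On $\Sp^2$, the distance $d$ between the points with polar coordinates $(D_1,\theta_1)$ and $(D_2,\theta_2)$ satisfies
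\[
\sin^2\tfrac d2=\sin^2\tfrac{D_1-D_2}2+\sin D_1\sin D_2\sin^2\tfrac{\theta_1-\theta_2}2 .
\]
In the comparison triangle of $Q,f(y),f(z)$, apply this to the last two vertices and also to the points corresponding to $f_\epsilon(y),f_\epsilon(z)$. Eliminate the angle, let $z\to y$ along a line, and sum over an orthonormal basis of directions. Almost everywhere on $\{D>0\}$ we obtain
\[
|\nabla f_\epsilon|^2\le|\nabla D_\epsilon|^2+\frac{\sin^2D_\epsilon}{\sin^2D}\big(|\nabla f|^2-|\nabla D|^2\big).
\]
On $\{D=0\}$ both maps equal $Q$, and their densities vanish almost everywhere. The ratio of squared sines is $1-2\epsilon\eta\cos D+O(\epsilon^2)$, uniformly. Hence
\[
|\nabla f_\epsilon|^2\le|\nabla f|^2-2\epsilon\big(\eta\cos D\,|\nabla f|^2+\sin D\,\langle\nabla\eta,\nabla D\rangle\big)+O(\epsilon^2)\big(|\nabla f|^2+|\nabla\eta|^2\big).
\]
Integrate, use $E^f\le E^{f_\epsilon}$, and let $\epsilon\to0$.
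\end{proof}

Since $\cos D$ need not be positive, we modify the function before using it.

\begin{lemma}\label{subsol}
Suppose that $f(U)\subset A=K\cap\cB_t(P')$, where $U$ is open, $P'\in K$ and $t\le\tau$. Let $Q\in A$ and $D=d(f,Q)$. There is $w\in W^{1,2}(U)$ such that, with $\Lambda=1+Ct^2$,
\[
\Delta w\ge|\nabla f|^2,\qquad0\le w\le\tfrac12\Lambda D^2,\qquad|dw(V)|\le\Lambda D\,|f_*V|.
\]
\end{lemma}

\begin{proof}
Put $v=1-\cos D$, $h=\cos d(f,P')$, $u=v/h$ and $\kappa=1/\cos\tau$. Then $1/\kappa\le\cos t\le h\le1$ and $|\nabla h|\le\sin t\,|\nabla f|$. Lemma \ref{variation} gives $\Delta v\ge(1-v)|\nabla f|^2$ and $-\Delta h\ge h|\nabla f|^2$. Consequently
\[
h\Delta u=\Delta v-u\Delta h-2\langle\nabla h,\nabla u\rangle\ge|\nabla f|^2-2\langle\nabla h,\nabla u\rangle\ge\cos^2t\,|\nabla f|^2-|\nabla u|^2 .
\]
Thus $\Delta u+\kappa|\nabla u|^2\ge\cos^2t\,|\nabla f|^2$, and
\[
w=\frac{e^{\kappa u}-1}{\kappa\cos^2t}
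\]
satisfies $\Delta w\ge|\nabla f|^2$. In weak form, this computation amounts to testing the inequalities for $v$ and $-h$ with the bounded functions $\eta e^{\kappa u}/h$ and $\eta ue^{\kappa u}/h$.

The other two bounds hold because $D\le2t$, so that
\[
u\le\frac{D^2}{2\cos t}\le Ct^2,\qquad|du(V)|\le\Big(\frac1{\cos t}+\frac{t^2}{\cos^2t}\Big)D\,|f_*V|.\qedhere
\]
\end{proof}

Now fix $x\in B(r)$ and write $\Sigma=\Sigma_x$. In what follows, norms without a subscript refer to the cone metric $g(x)$. Define
\[
\erad(s)=s^2\int_\Sigma|f_*\partial_\rho|^2(s,\theta)\,d\theta,\qquad\etan(s)=\int_\Sigma|\nabla^\Sigma f(s,\cdot)|^2\,d\theta,\qquad e=\erad+\etan,
\]
and
\[
J(\sigma)=\int_{\bB_x(\sigma)}\rho^{2-n}|\nabla f|^2=\int_0^\sigma e(s)\,\frac{ds}s .
\]

\begin{proposition}\label{main}
Suppose that $0<\alpha\le1$ and
\begin{equation}\label{gap}
\lambda_1(\Sigma_x,T_QY)\ge\alpha(\alpha+n-2)\qquad\text{for all }Q\in Y.
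\end{equation}
If the constant $c$ in $R(x)$ is small enough, the following holds for almost every $\sigma\le R(x)/L$ with $B_x(L\sigma)\subset B(r)$. We have $J(\sigma)<\infty$, and
\begin{equation}\label{ode}
2\alpha J(\sigma)\le(1+Ct^2+C\sigma)\,\sigma J'(\sigma)
\end{equation}
whenever $f(\bB_x(\sigma))\subset\cB_t(P')$ with $P'\in K$ and $t\le\tau$.
\end{proposition}

\begin{proof}
The curve $s\mapsto f(s,\cdot)\in L^2(\Sigma,K)$ is locally absolutely continuous for $s>0$, with speed at most $\erad(s)^{1/2}/s$. Let $\sigma$ be a Lebesgue point of $e$ and $\erad$ at which $f(\sigma,\cdot)$ is in $W^{1,2}(\Sigma,K)$ with energy $\etan(\sigma)$. Choose $Q$ by applying Lemma \ref{center} to $f(\sigma,\cdot)$. Keeping this $Q$ fixed, put
\[
I(s)=\int_\Sigma d^2(f(s,\theta),Q)\,d\theta .
\]
This function is continuous. By \eqref{gap} and Lemma \ref{crude},
\begin{equation}\label{Ibound}
\alpha(\alpha+n-2)I(\sigma)\le(1+Ct^2)\,\etan(\sigma),\qquad I(\sigma)\le Ce(\sigma).
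\end{equation}

Let $w$ be given by Lemma \ref{subsol} on $\bB_x(\sigma)$. For small $\epsilon,\zeta>0$, test $\Delta w\ge|\nabla f|_g^2$ with
\[
\eta(\rho)=\max\{\rho,\epsilon\}^{2-n}\min\{1,(\sigma-\rho)/\zeta\}.
\]
Replacing $g$ by $g(x)$ and using \eqref{freeze}, we get
\[
(1-C\sigma)\int\eta|\nabla f|^2\le-\int\eta'\,\partial_\rho w+C\int\rho\,|\eta'|\,|\nabla w| .
\]
The bounds on $dw$ give $s\int_\Sigma|\partial_\rho w|\le\Lambda(I\erad)^{1/2}$ and $s\int_\Sigma|\nabla w|\le\Lambda(Ie)^{1/2}$ on the sphere $\rho=s$. Moreover, since $w\ge0$,
\[
\int_\epsilon^\sigma\int_\Sigma\partial_\rho w\,d\theta\,d\rho\le\int_\Sigma w(\sigma,\theta)\,d\theta\le\tfrac12\Lambda I(\sigma).
\]
Write $J_\epsilon=\int_\epsilon^\sigma e(s)\,ds/s$ and let $\zeta\to0$. With \eqref{Ibound}, we find
\begin{equation}\label{tested}
(1-C\sigma)J_\epsilon\le\Lambda\Big(\frac{n-2}2I(\sigma)+\big(I(\sigma)\erad(\sigma)\big)^{1/2}\Big)+C\sigma e(\sigma)+C\int_\epsilon^\sigma(Ie)^{1/2}ds .
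\end{equation}

We bound the last integral first. For $\epsilon\le s\le\sigma$, integration along rays gives
\[
I(s)^{1/2}\le I(\sigma)^{1/2}+\big(J_\epsilon\log(\sigma/s)\big)^{1/2}.
\]
Hence $\int_\epsilon^\sigma sI(s)\,ds\le\sigma^2(I(\sigma)+J_\epsilon)$. By the Cauchy--Schwarz inequality, the last integral in \eqref{tested} is at most $\sigma(I(\sigma)+J_\epsilon)\le C\sigma e(\sigma)+\sigma J_\epsilon$.

For the main term, \eqref{Ibound} shows that at $\sigma$
\[
\frac{n-2}2I+(I\erad)^{1/2}\le\frac{\alpha(\alpha+n-2)I+\erad}{2\alpha}\le\frac{1+Ct^2}{2\alpha}\,e .
\]
Altogether $2\alpha(1-C\sigma)J_\epsilon\le(1+Ct^2+C\sigma)e(\sigma)$. Choose $c$ so that $C\sigma\le\frac12$ on the left, and let $\epsilon\to0$. The choice $P'=P$, $t=\tau$ is always available, so $J(\sigma)$ is finite. Since $e(\sigma)=\sigma J'(\sigma)$, this proves \eqref{ode}.
\end{proof}

\section{H\"older regularity}\label{holdersec}

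We now turn \eqref{ode} into decay of the scale invariant energy
\[
\Theta(x,\sigma)=\sigma^{2-n}\int_{B_x(\sigma)}|\nabla f|_g^2\,d\mu_g .
\]
By Lemma \ref{crude}, condition \eqref{gap} holds at every point with one fixed $\alpha>0$. Taking $t=\tau$ in \eqref{ode}, we obtain $\gamma\in(0,\frac12]$, with the dependence stated in Theorem \ref{Holder}, such that
\begin{equation}\label{first}
2\gamma J(\sigma)\le\sigma J'(\sigma)=e(\sigma)\qquad\text{for almost every }\sigma .
\end{equation}
Thus $\sigma^{-2\gamma}J(\sigma)$ is nondecreasing. Also, if $2L\sigma\le R(x)$ and $B_x(2L\sigma)\subset B(r)$, then
\begin{equation}\label{compare}
C^{-1}\Theta(x,\sigma/L)\le J(\sigma)\le C\,\Theta(x,2L\sigma).
\end{equation}
The first inequality is immediate. The second follows by averaging $J(\sigma)\le J(s)\le e(s)/2\gamma$ over $s\in(\sigma,2\sigma)$.

Consider the decay estimate
\begin{equation}\label{decay}
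\Theta(x,\sigma)\le M(\sigma/R)^{2\beta}\,\Theta(x,R)\qquad\text{for }0<\sigma\le R .
\end{equation}
It is trivial, for a suitable $M$, when $\sigma\ge R/2L^2$. So \eqref{first} and \eqref{compare} prove it with $\beta=\gamma$ and $M=C$, provided that $R\le R(x)$ and $B_x(R)\subset B(r)$. The radius $R(x)$ degenerates near lower dimensional cells, and the next lemma deals with this.

\begin{lemma}\label{morrey}
Let $U\subset B(r)$ be open and $0<\beta\le1$. Suppose that \eqref{decay} holds whenever $R\le R(x)$ and $B_x(R)\subset U$. Then $f$ has a continuous representative on $U$. Moreover, whenever $R\le1$ and $B_x(R)\subset U$,
\begin{equation}\label{osc}
d(f(y),f(z))\le C'\,\Theta(x,R)^{1/2}\big(|y-z|/R\big)^\beta\qquad\text{for }y,z\in B_x(c_1R).
\end{equation}
Here $c_1>0$ depends only on the domain, and $C'$ depends on $M$, $\beta$ and the same data as $C$.
\end{lemma}

\begin{proof}
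Put $\Phi(x,\sigma)=\sigma^{-2\beta}\Theta(x,\sigma)$. If $\sigma\le\sigma'$ and $B_y(\sigma)\subset B_x(\sigma')$, then
\begin{equation}\label{trivial}
\Phi(y,\sigma)\le(\sigma'/\sigma)^n\,\Phi(x,\sigma').
\end{equation}
We claim that $\Phi(x,\sigma)\le M_k\Phi(x,R)$ for all $\sigma\le R\le1$ with $B_x(R)\subset U$, where $k$ is the dimension of the cell $F$ that has $x$ in its relative interior. We use induction on $k$, and write $\delta=\delta(x)$.

If $R\le4\delta$, the claim follows from the hypothesis, with \eqref{trivial} covering the radii between $c\delta$ and $4\delta$. This includes the case $k=0$. If $R>4\delta$, there is $y\in\partial F$ with $|x-y|\le\delta$. For $\delta\le\sigma\le R/4$, the induction hypothesis at $y$ gives
\[
\Phi(x,\sigma)\le2^n\Phi(y,2\sigma)\le2^nM_{k-1}\Phi(y,R/2)\le4^nM_{k-1}\Phi(x,R).
\]
For $\sigma>R/4$ use \eqref{trivial}. For $\sigma<\delta$, first compare with $\Phi(x,\delta)$ by the previous case. The claim follows.

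In particular, for $y\in B_x(R/2)$ and $\sigma\le R/2$,
\[
\int_{B_y(\sigma)}|\nabla f|_g^2\,d\mu_g\le C'\,\Phi(x,R)\,\sigma^{n-2+2\beta}.
\]
Morrey's lemma on a convex domain \cite[Sections 7.8--7.9]{GT} says that a real function with this energy growth is locally $\beta$-H\"older, up to the boundary, with constant $C'\Phi(x,R)^{1/2}$. Apply it on each $n$-cell to the functions $d(f,Q)$, with $Q$ in a countable dense subset of the image. This gives a continuous representative on each closed cell, and it gives \eqref{osc} for $y,z\in B_x(3c_1R)$ in a common cell.

These representatives agree on $(n-1)$-cells, since the traces do. By admissibility they agree everywhere. Finally, join $y,z\in B_x(c_1R)$ by a shortest path, which stays in $B_x(3c_1R)$. Its image is connected and is covered by the images of its intersections with a bounded number of cells. Adding their diameters proves \eqref{osc}.
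\end{proof}

\begin{proof}[Proof of Theorem \ref{Holder}]
Apply Lemma \ref{morrey} with $U=B(r)$, $\beta=\gamma$ and $R=\min\{1,(1-\varrho)r\}$. It gives the estimate for $x,y\in B(\varrho r)$ with $|x-y|<c_1R$. Any other pair can be joined through $x_0$ by a bounded number of such steps.
\end{proof}

\section{Higher regularity results}\label{higher}

\subsection{The first eigenvalue of a suspension}
To prove Theorem \ref{Lip} we must verify \eqref{gap} with $\alpha=\alpha(x)$. In view of \eqref{join}, it is enough to treat one suspension at a time.

\begin{proposition}\label{susp}
Let $N$ be a compact spherical $m$-complex, $T$ an NPC space and $0<\alpha\le1$. Assume either that $m\ge1$ and $\lambda_1(N,T)\ge\alpha(\alpha+m-1)$, or that $m=0$ and $\alpha=1$. Then
\[
\lambda_1(SN,T)\ge\alpha(\alpha+m).
\]
\end{proposition}

\begin{proof}
Put $\lambda=\alpha(\alpha+m-1)$ and $d\nu=\cos^m\!s\,ds$, and normalize the measure of $N$ to have mass one. Regard $T$ as the closed convex set of constant maps in the NPC space $\mathcal H=L^2(N,T)$. A map $u\in W^{1,2}(SN,T)$ defines a locally absolutely continuous curve $\Gamma(s)=u(s,\cdot)$ in $\mathcal H$, for $|s|<\frac\pi2$, with $|\Gamma'|^2\le\int_N|u_*\partial_s|^2$. The hypothesis, applied on almost every slice, gives
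\begin{equation}\label{slices}
\int_{SN}|\nabla u|^2\ge\int\Big(|\Gamma'|^2+\lambda\,\frac{\dist^2(\Gamma,T)}{\cos^2s}\Big)d\nu .
\end{equation}

Let $Q$ be the point of $T$ nearest to $\Gamma(0)$, that is, the center of mass of $u$ on the equator. For $V\in\mathcal H-\{Q\}$ put $\vartheta(V)=\min\{\angle_Q(V,\Gamma(0)),\frac\pi2\}$; if $\Gamma(0)=Q$, put $\vartheta\equiv\frac\pi2$. By (a), the map
\[
V\longmapsto d(V,Q)\,\big(\cos\vartheta(V),\,\sin\vartheta(V)\big)\in\R^2,\qquad Q\longmapsto0,
\]
is $1$-Lipschitz. By (d), its first component vanishes on $T$. Its second component vanishes at $\Gamma(0)$. The image $(a(s),b(s))$ of $\Gamma(s)$ therefore satisfies
\begin{equation}\label{plane}
\begin{gathered}
a^2+b^2=d^2(\Gamma,Q),\qquad a'^2+b'^2\le|\Gamma'|^2,\\
0\le a\le\dist(\Gamma,T),\qquad b(0)=0 .
\end{gathered}
\end{equation}

We claim that
\begin{equation}\label{scalar}
\int\Big(a'^2+\frac{\lambda a^2}{\cos^2s}\Big)d\nu\ge\alpha(\alpha+m)\int a^2\,d\nu,\qquad\int b'^2\,d\nu\ge(m+1)\int b^2\,d\nu .
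\end{equation}
On a compact subinterval, which for $b$ must avoid $0$, integration by parts gives
\begin{align*}
\int(a'+\alpha a\tan s)^2d\nu&=\int\Big(a'^2+\frac{\lambda a^2}{\cos^2s}-\alpha(\alpha+m)a^2\Big)d\nu+\Big[\alpha a^2\sin s\,\cos^{m-1}\!s\Big],\\
\int(b'-b\cot s)^2d\nu&=\int\big(b'^2-(m+1)b^2\big)d\nu-\Big[b^2\,\frac{\cos^{m+1}s}{\sin s}\Big].
\end{align*}
It remains to dispose of the boundary terms.

If $m\ge1$, then $\lambda>0$, so $a^2\cos^{m-2}s$ is integrable by \eqref{slices}. Hence $a^2\cos^{m-1}s\to0$ along sequences tending to $\pm\frac\pi2$. If $m=0$, the finitely many meridians have common values at the poles. Then $a(\pm\frac\pi2)=0$ and $a'\in L^2$, so $a^2=o(\cos s)$ at both ends. This proves the first inequality.

For the second, work on each side of $0$. The boundary term at the outer endpoint contributes a nonpositive amount. The one at the inner endpoint tends to zero, since $b(0)=0$ and $b'\in L^2$ near $0$ imply $b^2=o(|s|)$. This proves \eqref{scalar}.

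Since $m+1\ge\alpha(\alpha+m)$, the inequalities \eqref{slices}--\eqref{scalar} give
\[
\int_{SN}|\nabla u|^2\ge\alpha(\alpha+m)\int(a^2+b^2)\,d\nu=\alpha(\alpha+m)\int_{SN}d^2(u,Q).\qedhere
\]
\end{proof}

\begin{corollary}\label{links}
At every point $x$, condition \eqref{gap} holds with $\alpha=\alpha(x)$.
\end{corollary}

\begin{proof}
Fix $T=T_QY$. If $x\in X^{(k)}-X^{(k-1)}$ with $k\le n-2$, apply Proposition \ref{susp} $k$ times, starting from $N_x$ with $m=n-k-1$. If $x\notin X^{(n-2)}$, apply it $n-1$ times with $\alpha=1$, starting from a finite set.
\end{proof}

\subsection{Lipschitz regularity and the exponent at a singular point}

\begin{proof}[Proof of Theorem \ref{Lip}]
In this proof constants may also depend on $E^f$, $\varrho$ and $r'$. Let $\varrho'=(1+\varrho)/2$, and suppose that $R\le R(x)$ and $B_x(R)\subset B(\varrho'r)$. By Theorem \ref{Holder}, for $\sigma\le R/L$ we may use \eqref{ode} with $t=\min\{\tau,C\sigma^\gamma\}$; the center $P'$ is $P$ if $t=\tau$, and $f(x)$ otherwise. Since $2\gamma\le1$, Corollary \ref{links} and \eqref{ode} give
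\[
J'(\sigma)\ge\Big(\frac{2\alpha(x)}\sigma-C\sigma^{2\gamma-1}\Big)J(\sigma).
\]
The error $\sigma^{2\gamma-1}$ is integrable. Therefore $\exp(C\sigma^{2\gamma}/2\gamma)\,\sigma^{-2\alpha(x)}J(\sigma)$ is nondecreasing, and \eqref{compare} yields
\begin{equation}\label{sharp}
\Theta(x,\sigma)\le C(\sigma/R)^{2\alpha(x)}\,\Theta(x,R)\qquad\text{for }0<\sigma\le R .
\end{equation}

To prove (3), we may assume $\alpha\ge\gamma$ by Theorem \ref{Holder}. By \eqref{sharp}, Lemma \ref{morrey} applies with $U=B(\varrho'r')$ and $\beta=\alpha$. It gives the estimate for nearby points of $B(\varrho r')$, and for distant points it suffices that $K$ is bounded. Item (1) is the case $\alpha=1$ of (3), because $B(r')$ does not meet $X^{(n-2)}$.

To prove (2), use \eqref{osc} with $\beta=\gamma$, and then \eqref{sharp} at $x_0$ with $R=\min\{R(x_0),r/2\}$. For $\sigma\le R$ this gives
\[
\sup_{B(c_1\sigma)}d(f,f(x_0))\le C\,\Theta(x_0,\sigma)^{1/2}\le C\sigma^{\alpha(x_0)} .
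\]
Outside $B(c_1R)$ the estimate again follows from the boundedness of $K$.
\end{proof}

\begin{remark}\label{example}
Here is the example announced in Remark \ref{reading}. Let $Z$ be the flat two-dimensional cone of angle $3\pi$, with polar coordinates $(s,\psi)$. Let $X$ be the quotient of $\R\times Z$ by the involution $(z,s,\psi)\mapsto(-z,s,\psi+\frac{3\pi}2)$. This is a flat admissible $3$-complex, and we take $x_0$ to be its vertex and $Y=\R$.

Separation of variables shows that the eigenvalues of the link of $x_0$ are $\mu(\mu+1)$, where $\mu=\frac23j+l$ for integers $j,l\ge0$ with $j+l$ even. Hence $\lambda_1^N(x_0)=\frac43\cdot\frac73>2=n-k-1$. However, $z\,s^{2/3}\cos(2\psi/3)$ descends to a harmonic function on $X$ that is not Lipschitz in any neighborhood of $x_0$. Its failure to be Lipschitz occurs along the edge $\{s=0\}$, where $\alpha(x)=\frac23$.
\end{remark}

\begin{thebibliography}{GGZZ}

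\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem[B+]{B+} C. Breiner, A. Fraser, L.-H. Huang, C. Mese, P. Sargent and Y. Zhang, \emph{Regularity of harmonic maps from polyhedra to CAT(1) spaces}, arXiv:1610.07829.

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Ch]{Ch} J. Chen, \emph{On energy minimizing mappings between and into singular spaces}, Duke Math. J. 79 (1995), 77--99.

\bibitem[DM]{DM} G. Daskalopoulos and C. Mese, \emph{Harmonic maps between singular spaces I}, Comm. Anal. Geom. 18 (2010), 257--337.

\bibitem[EF]{EF} J. Eells and B. Fuglede, \emph{Harmonic maps between Riemannian polyhedra}, Cambridge Tracts in Math. 142, Cambridge Univ. Press, 2001.

\bibitem[F1]{F1} B. Fuglede, \emph{H\"older continuity of harmonic maps from Riemannian polyhedra to spaces of upper bounded curvature}, Calc. Var. Partial Differential Equations 16 (2003), 375--403.

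\bibitem[F2]{F2} B. Fuglede, \emph{Harmonic maps from Riemannian polyhedra to geodesic spaces with curvature bounded from above}, Calc. Var. Partial Differential Equations 31 (2008), 99--136.

\bibitem[Ge]{Ge} L. Gennaioli, \emph{Lipschitz continuity of harmonic maps between $\mathrm{RCD}(K,N)$ spaces and $\mathrm{CAT}(\kappa)$ spaces}, arXiv:2607.27010.

\bibitem[GGZZ]{GGZZ} L. Gennaioli, N. Gigli, H.-C. Zhang and X.-P. Zhu, \emph{Comments on the regularity of harmonic maps between singular spaces}, J. Geom. Anal. 36 (2026), article 208.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[Gr]{Gr} M. Gromov, \emph{$\mathrm{CAT}(\kappa)$-spaces: construction and concentration}, J. Math. Sci. 119 (2004), 178--200.

\bibitem[GS]{GS} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.

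\bibitem[IN]{IN} H. Izeki and S. Nayatani, \emph{Combinatorial harmonic maps and discrete-group actions on Hadamard spaces}, Geom. Dedicata 114 (2005), 147--188.

\bibitem[JK]{JK} W. J\"ager and H. Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. 28 (1979), 269--291.

\bibitem[KS]{KS} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993), 561--659.

\bibitem[Se]{Se} T. Serbinowski, \emph{Harmonic maps into metric spaces with curvature bounded above}, Ph.D. thesis, University of Utah, 1995.

\bibitem[St]{St} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003), 357--390.

\bibitem[W]{W} M.-T. Wang, \emph{Generalized harmonic maps and representations of discrete groups}, Comm. Anal. Geom. 8 (2000), 545--563.

\bibitem[ZZZ]{ZZZ} H.-C. Zhang, X. Zhong and X.-P. Zhu, \emph{Quantitative gradient estimates for harmonic maps into singular spaces}, arXiv:1711.05245.

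\end{thebibliography}

\end{document}
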